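\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ketbra}[1]{|#1\rangle\langle #1|}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{Error-Tolerating Bell Inequalities with the Fewest Graph-State Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many qubits a graph state needs in order to violate a Bell inequality after arbitrary errors on $t$ of them. First we give a two-setting inequality on $2(t+1)$ qubits, in place of the $3(t+1)$ used so far [arXiv:0903.3318], so that four qubits are enough against a single error. Second we prove that no smaller graph state will do, whatever is measured: every stabilizer state becomes fully separable when a suitable half of its qubits is discarded. Third, for Pauli measurements on almost every $n$-qubit graph state, we find the largest violation that survives $pn$ errors, up to a factor $2^{O(\sqrt n)}$. It is exponential for every $p$ below the hashing bound $0.1893$. For a fixed number of errors it is $2^{n/2-O(\sqrt n)}$, which has the best possible exponent.
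\end{abstract}

\maketitle

Entangled states of many qubits can contradict local hidden variable (LHV) theories by exponentially large factors \cite{mermin}, and graph states \cite{hein} supply many examples \cite{guhne}. These violations can be fragile. One phase flip, for instance, reverses the sign of Mermin's operator. Encoding each qubit in a code cures this, but the errors must then be corrected before the measurement.

Walker, Polack, and Braunstein showed that the correction can be left out, with an inequality on 11 qubits that is insensitive to any single-qubit error \cite{walker}. Chen, Yu, and Oh \cite{cyo} reduced the number to 6, and to $3(t+1)$ for errors on $t$ qubits. They conjectured that this is the minimum for their family of graph-state inequalities with Pauli settings, after checking it by computer for $t\le2$. For $t=1$ they also obtained a violation growing roughly as $1.10^n$ on $n$ qubits. To our knowledge these figures have not been improved. The loss of qubits, which is a special kind of error, has been studied separately for nonlocality \cite{brunner,silberstein} and for entanglement \cite{brunner,han}.

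In this letter we show that the minimum for graph states is exactly $2(t+1)$ once the observers may choose their measurement axes. The lower bound holds for all stabilizer states and all local measurements, and it comes from a lemma on self-orthogonal codes. We then return to the Pauli settings of Ref.~\cite{cyo}. There the same lemma shows that almost every graph state tolerates errors on a constant fraction of its qubits with an exponentially large violation, and it gives the exact exponent.

For a graph $G$ on a set $V$ of $n$ vertices, the graph state $\ket G$ is fixed by the operators $X_aZ_{N_a}$, $a\in V$. Here $N_a$ is the neighborhood of $a$, and $Z_C=\prod_{b\in C}Z_b$. Let $\mathbb P_t$ be the set of tensor products of $I,X,Y,Z$ with at most $t$ factors different from $I$. Its size is
\begin{equation}
L_t=\sum_{j=0}^t3^j\binom nj .
\end{equation}
As in Ref.~\cite{cyo}, a {\it $t$-error} is a trace-preserving completely positive map $\EE$ whose Kraus operators lie in the span of $\mathbb P_t$. This covers any channel on any $t$ qubits, as well as mixtures of such channels.

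Each observer holds one qubit. A Bell operator $\BB$ is a real combination of products of local observables, with at most one observable per observer in each product. Its LHV values arise from replacing the observables by numbers $\pm1$, and the largest of them is the LHV bound $\DD$. The inequality $\langle\BB\rangle\le\DD$ is {\it $t$-error-tolerating} on $\ket G$ if
\begin{equation}
\tr\big[\BB\,\EE(\ketbra G)\big]>\DD\quad\mbox{for every $t$-error }\EE .
\end{equation}

The vectors $E\ket G$ with $E\in\mathbb P_t$ are joint eigenvectors of the stabilizers, so any two of them are parallel or orthogonal. The Bell operator $\BB_t(G)$ of Ref.~\cite{cyo} is the projector onto their span, and its expectation is therefore 1 after every $t$-error. Its LHV bound for the settings $X,Y,Z$ is denoted by $\DD_t(G)$.

The construction of Ref.~\cite{cyo} multiplies $t+1$ factors, one for each of $t+1$ GHZ triples. We keep this product form. All that it requires of a factor is to annihilate the ideal state and to have strictly positive LHV values. Two qubits can meet both demands if one observer turns the axes by $45^\circ$, as in the CHSH test \cite{chsh} and in the graph-state inequalities of Refs.~\cite{ardehali,baccari}.

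Let $G_m$ consist of $m$ disjoint edges $\{i,i'\}$. Observer $i$ measures $X$ or $Z$, and observer $i'$ measures $U^\pm=(Z\pm X)/\sqrt2$. The CHSH operator of the $i$th edge is
\begin{eqnarray}
\mathcal C_i&=&X_i(U^+_{i'}+U^-_{i'})+Z_i(U^+_{i'}-U^-_{i'})\nonumber\\
&=&\sqrt2\,(X_iZ_{i'}+Z_iX_{i'}),\label{chsh}
\end{eqnarray}
and we define
\begin{equation}
\mathcal W_t=I-\prod_{i=1}^{t+1}\Big(I-\frac{\mathcal C_i}{2\sqrt2}\Big).
\end{equation}

{\it Proposition 1:} The LHV bound of $\mathcal W_t$ is $1-(1-1/\sqrt2)^{t+1}$, while its expectation in $\ket{G_{t+1}}$ equals 1 after every $t$-error. Hence there is a $t$-error-tolerating Bell inequality on $2(t+1)$ qubits with two settings per qubit.

{\it Proof.} The factors involve disjoint pairs of observers, so $\mathcal W_t$ is a Bell operator. The LHV values of $\mathcal C_i$ are $\pm2$. Each factor is thus at least $1-1/\sqrt2>0$, and all can take this value together. This gives the LHV bound.

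By Eq.~(\ref{chsh}) we have $\mathcal C_i\ket{G_{t+1}}=2\sqrt2\ket{G_{t+1}}$. Any $E\in\mathbb P_t$ misses at least one of the $t+1$ edges. The factor of that edge commutes with $E$ and annihilates $\ket{G_{t+1}}$, so $\mathcal W_tE\ket{G_{t+1}}=E\ket{G_{t+1}}$. By linearity the same holds for every Kraus operator of a $t$-error, and trace preservation gives the expectation 1. \qed

For a single error we obtain the four-qubit inequality
\begin{equation}
\Big\langle\frac{\mathcal C_1+\mathcal C_2}{2\sqrt2}-\frac{\mathcal C_1\mathcal C_2}{8}\Big\rangle\le\sqrt2-\frac12\approx0.914 ,
\end{equation}
to be compared with the bound $15/16\approx0.938$ on six qubits \cite{cyo}. The saving in qubits and settings costs nothing in resistance to white noise (Table~\ref{tab}). Indeed $\mathcal W_t$ has expectation 0 in the maximally mixed state, where the operator of Ref.~\cite{cyo} has expectation $1-(7/8)^{t+1}$.

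\begin{table}[b]
\caption{Inequalities tolerating $t=m-1$ errors. Both have quantum value 1. The last row gives the admixture of white noise at which the violation disappears. Note that $1-1/\sqrt2\approx0.293$ and $2/7\approx0.286$.}
\label{tab}
\begin{tabular}{lcc}
\hline\hline
 & Ref.~\cite{cyo} & Proposition 1\\
\hline
Qubits & $3m$ & $2m$\\
Settings per qubit & 3 & 2\\
LHV bound & $1-4^{-m}$ & $1-(1-1/\sqrt2)^m$\\
White noise & $(2/7)^m$ & $(1-1/\sqrt2)^m$\\
\hline\hline
\end{tabular}
\end{table}

One may also keep the operator of Ref.~\cite{cyo} and change only the axes. We have $\BB_t(G_{t+1})=I-\prod_i(I-\Phi_i)$, where
\begin{equation}
\Phi_i=\tfrac14\big(I+\mathcal C_i/\sqrt2+Y_iY_{i'}\big)
\end{equation}
projects onto the state of the $i$th edge. Let the primed observers measure $U^+,U^-,Y$. Then the LHV values of $\Phi_i$ are at most $(2+\sqrt2)/4$, and the LHV bound of $\BB_t(G_{t+1})$ is $1-[(2-\sqrt2)/4]^{t+1}<1$.

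Next we show that $2(t+1)$ cannot be lowered. Consider words with one letter from $\FF^2$ at each site of a finite set. The product of two words is the sum of the products of their letters, taken with either the dot product or the symplectic product on $\FF^2$. A linear code $N$ is self-orthogonal if all products of its words vanish. We write $N_J$ for the subcode of words supported in a set $J$ of sites.

{\it Lemma 1:} For every self-orthogonal code $N$ there is a partition of the sites into sets $J$ and $J'$, possibly empty, such that each of $N_J$ and $N_{J'}$ uses at most one nonzero letter at each site.

{\it Proof.} Choose a partition that minimizes $\dim N_J+\dim N_{J'}$. Suppose that $N_J$ uses two nonzero letters at a site $j\in J$. Its letters at $j$ then fill $\FF^2$, so $\dim N_{J\setminus\{j\}}=\dim N_J-2$. A word of $N_{J'\cup\{j\}}$ is orthogonal to all of $N_J$ and can overlap these words only at $j$. Since the product on $\FF^2$ is nondegenerate, the word vanishes at $j$, and so $N_{J'\cup\{j\}}=N_{J'}$. Moving $j$ to $J'$ thus lowers the sum by 2, a contradiction. The same argument applies to $N_{J'}$. \qed

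{\it Proposition 2:} Every $n$-qubit stabilizer state has a set of at most $\lfloor n/2\rfloor$ qubits whose removal leaves a fully separable state. If $n\le2t+1$, then no Bell inequality is $t$-error-tolerating on this state, for any local measurements with any numbers of settings and outcomes.

{\it Proof.} Up to signs, the stabilizer group is a code that is self-orthogonal for the symplectic product, with $X,Y,Z$ as the nonzero letters. Apply Lemma 1 and let $J$ be the larger part. The reduced state is
\begin{equation}
\rho_J=2^{-|J|}\sum_{{\rm supp}\,g\subseteq J}g ,
\end{equation}
where $g$ runs over the stabilizers. Besides the identity, only one Pauli matrix occurs at each qubit in this sum. So $\rho_J$ is diagonal in a product basis, and hence fully separable.

If $n\le2t+1$, then $|J'|\le t$, and applying a uniformly random Pauli operator to $J'$ is a $t$-error. Its output $\rho_J\otimes I/2^{|J'|}$ is fully separable, so it has an LHV model for all measurements. \qed

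Propositions 1 and 2 show that a $t$-error-tolerating inequality on an $n$-qubit graph state exists if and only if $n\ge2(t+1)$; extra qubits can be taken as isolated vertices. The separability test in the last proof is the one used in Ref.~\cite{han} to examine graph states on up to seven qubits. Lemma 1 adds that some half of the qubits always passes it. In particular, the persistency of entanglement \cite{brunner} of a stabilizer state never exceeds $\lfloor n/2\rfloor$.

The violation in Proposition 1 shrinks exponentially with $t$, and at such a high error rate this is unavoidable. Independent Pauli errors, occurring with probability $1/8$ for each of $X,Y,Z$, halve the Bloch vector of every qubit. All projective measurements can then be simulated by a single one \cite{werner}, so any state becomes local for them. If $t\ge(3/8+\epsilon)n$, conditioning this noise on at most $t$ errors yields a $t$-error. By Hoeffding's inequality its output is within trace distance $e^{-2\epsilon^2n}$ of the local state.

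At lower error rates large violations become possible, and we now determine their size. From here on the settings are $X,Y,Z$. An assignment $\lambda=(x_a,y_a,z_a)_{a\in V}$ of values $\pm1$ gives each Pauli operator $\sigma$ a value $\lambda(\sigma)$. It gives $\BB$ the value $\tr(\BB A_\lambda)$, where
\begin{equation}
A_\lambda=\bigotimes_{a\in V}\frac{I+x_aX+y_aY+z_aZ}2 .
\end{equation}
Put $\|\BB\|_c=\max_\lambda|\tr(\BB A_\lambda)|$. The largest violation factor that survives all $t$-errors is
\begin{equation}
\VV_t(G)=\sup_{\BB\ne0}\,\min_{\EE}\,
\frac{\tr[\BB\,\EE(\ketbra G)]}{\|\BB\|_c}\ \ge1 .
\end{equation}
We shall use the operator
\begin{equation}
\tilde\BB_t(G)=\sum_{E\in\mathbb P_t}E\ketbra GE .
\end{equation}
It contains the same rank-one projectors as $\BB_t(G)$, counted with multiplicity. Thus $\tilde\BB_t(G)\ge\BB_t(G)$, and its expectation after any $t$-error is at least 1.

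{\it Proposition 3:} Fix $n$ and $t\le n$, and let $G$ be a uniformly random graph on $n$ labeled vertices. With probability at least $1-2/n$,
\begin{equation}\label{main}
2^{-8\sqrt n-16}\sqrt{\frac{2^n}{L_t}}\le\VV_t(G)\le\sqrt{n\Big(\frac{2^n}{L_t}+2\Big)} .
\end{equation}
For $L_t\le2^n$ the operator $\tilde\BB_t(G)$ achieves the lower bound. Moreover $\tilde\BB_t(G)=\BB_t(G)$ except with probability at most $2^{1-n}L_{2t}$.

The proof needs high moments of expectation values in a random graph state. Expanding such moments over self-orthogonal codes is a known technique \cite{nrs,gnw}. Lemma 1 allows us to bound every term of the expansion.

{\it Lemma 2:} Let $O$ be a Hermitian operator on $n$ qubits with $\tr\,O^2\le M^2$ and $|\tr(\sigma O)|\le M$ for all $\sigma\in\mathbb P_n$. Let $\ket\psi=Z_C\ket G$, with $G$ and $C\subseteq V$ uniformly random and independent. Then for every even $k$,
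\begin{equation}
\mathbb E\,\bra\psi O\ket\psi^k\le2^{4k^2}(M/2^n)^k .
\end{equation}

{\it Proof.} Write $d=2^n$ and $O(x,y)=\bra xO\ket y$ for $x,y\in\FF^n$. The amplitudes of $\ket\psi$ are $d^{-1/2}(-1)^{q(x)}$, where $q$ is a uniformly random combination of the monomials $x_ax_b$ with $a\le b$. Expanding the $k$th power gives a sum over binary $n\times2k$ matrices with columns $x^1,y^1,\ldots,x^k,y^k$. The average over $q$ keeps exactly those matrices whose rows span a code that is self-orthogonal for the dot product.

For such a code $N\subseteq\FF^{2k}$, let $N^n$ be the set of matrices with all rows in $N$, and put
\begin{equation}
\Lambda_N=\sum_{N^n}\prod_{j=1}^kO(x^j,y^j).
\end{equation}
By M\"obius inversion, the sum over the matrices with row space exactly $N$ is $\sum_{N'\subseteq N}(-1)^s2^{s(s-1)/2}\Lambda_{N'}$, where $s=\dim N-\dim N'$. Since $\dim N\le k$, there are at most $2^{2k^2}$ codes $N$, each has at most $2^{k^2}$ subcodes, and the coefficients are at most $2^{k^2}$ in modulus. The moment is therefore at most $2^{4k^2}d^{-k}\max_N|\Lambda_N|$. It remains to prove $|\Lambda_N|\le M^k$.

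Regard the $k$ pairs of columns as sites, and take the partition $J,J'$ of Lemma 1. For a matrix $c$ on the sites of $J$, let $f(c)=\prod_{j\in J}O(x^j,y^j)$. Split $N^n$ into cosets of $N_J^n\oplus N_{J'}^n$. The sum over each coset factorizes into a part on $J$ and a part on $J'$. Different cosets restrict on $J$ to different cosets of $N_J^n$. These restrictions lie in $(N_J^\perp)^n$, where the dual is taken within the sites of $J$. The same holds on $J'$. The Cauchy--Schwarz inequality thus gives $|\Lambda_N|^2\le Q_JQ_{J'}$, with
\begin{equation}\label{Q}
Q_J=\sum_{c\in(N_J^\perp)^n/N_J^n}\Big|\sum_{w\in N_J^n}f(c+w)\Big|^2 .
\end{equation}
We show that $Q_J\le M^{2|J|}$, and $Q_{J'}$ is treated in the same way.

At each site $j\in J$ the code $N_J$ uses only $0$ and one nonzero letter $\ell_j$. If it uses $0$ alone, we choose $\ell_j=(1,0)$. So $N_J$ can be identified with a binary code $K\subseteq\FF^J$, of dimension $r$ say. Expand the square in Eq.~(\ref{Q}), and write the indicator of $(N_J^\perp)^n$ as $d^{-r}\sum_{w'\in N_J^n}(-1)^{w'\cdot c}$. The sum over $c$ is now free and factorizes over the sites:
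\begin{equation}\label{Q2}
Q_J=d^{-r}\sum_{u,v\in K^n}\prod_{j\in J}\phi_j(P_j),\qquad P_j=Z^{v_j}X^{u_j}.
\end{equation}
Here $u,v$ correspond to $w,w'$, their columns are $u_j,v_j\in\FF^n$, and
\begin{equation}
\phi_j(P)=\begin{cases}
\tr(PO^2),&\ell_j=(1,0),\\
\tr(P^TO^2),&\ell_j=(0,1),\\
\tr(OPOP^T),&\ell_j=(1,1).
\end{cases}
\end{equation}
In all three cases $|\phi_j(P)|\le\tr\,O^2\le M^2$. In the first two cases we also have
\begin{equation}\label{l2}
\sum_P|\phi_j(P)|^2=d\,\tr\,O^4\le dM^4 .
\end{equation}

Let $J_1$ be the set of sites with $\ell_j=(1,1)$. Let $J_0\subseteq J_1$ be an information set for the restriction of $K$ to $J_1$. For $j\in J_0$ the Pauli expansion of $O$ gives
\begin{equation}
\phi_j(P)=\sum_{\sigma\in\mathbb P_n}\frac{[\tr(\sigma O)]^2}{d^2}\,\tr(\sigma P\sigma P^T).
\end{equation}
Inserting this in Eq.~(\ref{Q2}) writes $Q_J$ as a weighted sum of expressions of the form (\ref{Q}), in which $O$ is replaced by Pauli operators at the sites of $J_0$. These expressions are nonnegative. We may therefore raise every weight $[\tr(\sigma O)]^2/d^2$ to $M^2/d^2$. This turns $\phi_j(P)$ into $dM^2$ for $P=I$ and into $0$ otherwise.

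Only $u,v\in K_0^n$ now contribute, where $K_0$ is the subcode of $K$ that vanishes on $J_0$, and hence on all of $J_1$. Its dimension is $r_0=r-|J_0|$. Outside $J_1$ we have $\ell_j\cdot\ell_j=1$, so $K_0$ is a self-orthogonal binary code. After reordering the coordinates it has a generator matrix $(I|B)$ with $BB^T=I$. Thus $B$ has full row rank, and $K_0$ has two disjoint information sets, both outside $J_1$.

As $u,v$ run over $K_0^n$, the operators $P_j$ on either information set run once over all possible tuples. By the Cauchy--Schwarz inequality and Eq.~(\ref{l2}), the sum over $u,v$ of the product of these $2r_0$ factors $|\phi_j|$ is at most $(dM^4)^{r_0}$. Bounding each remaining factor by $M^2$, we obtain
\begin{eqnarray}
Q_J&\le&d^{-r}(dM^2)^{|J_0|}(dM^4)^{r_0}M^{2(|J|-|J_0|-2r_0)}\nonumber\\
&=&M^{2|J|},
\end{eqnarray}
as required. \qed

{\it Proof of Proposition 3.} The lower bound is trivial for $L_t>2^n$, so suppose first that $L_t\le2^n$. The value of $\tilde\BB_t(G)$ under $\lambda$ is $\bra GO_\lambda\ket G$, with $O_\lambda=\sum_{E\in\mathbb P_t}EA_\lambda E$. Define the sign $\chi_E(\sigma)$ by $E\sigma E=\chi_E(\sigma)\sigma$. Then
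\begin{equation}
\tr(\sigma O_\lambda)=\lambda(\sigma)\sum_{E\in\mathbb P_t}\chi_E(\sigma),
\end{equation}
which is at most $L_t$ in modulus. Orthogonality of the characters $\chi_E$ gives $\tr\,O_\lambda^2=2^nL_t$. So Lemma 2 applies with $M=\sqrt{2^nL_t}\ge L_t$.

Conjugation by $Z_C$ only permutes the operators $O_\lambda$, so $\|\tilde\BB_t(G)\|_c=\max_\lambda|\bra\psi O_\lambda\ket\psi|$. Let $k$ be the least even integer with $k\ge\sqrt n$. By Markov's inequality, for each of the $2^{3n}$ assignments the value exceeds $2^{8k}M/2^n$ in modulus with probability at most $2^{-4k^2}\le2^{-4n}$. Except with probability $2^{-n}$ we therefore have
\begin{equation}\label{lhv}
\|\tilde\BB_t(G)\|_c\le2^{8\sqrt n+16}\sqrt{L_t/2^n},
\end{equation}
which proves the lower bound.

For the upper bound, let $t$ be arbitrary and write $\BB=\sum_\sigma\beta_\sigma\sigma$. The functions $\lambda\mapsto\lambda(\sigma)$ are orthonormal for uniformly random $\lambda$. Hence $\|\BB\|_c^2\ge\sum_\sigma\beta_\sigma^2=2^{-n}\tr\,\BB^2$, and every state $\rho$ obeys
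\begin{equation}\label{pur}
\tr(\BB\rho)\le\|\BB\|_c\sqrt{2^n\tr\rho^2}.
\end{equation}
Take $\rho=\tilde\BB_t(G)/L_t$, the result of a uniformly random error from $\mathbb P_t$. Then $L_t^2\,\tr\rho^2$ is the number of pairs $(E,E')$ for which $EE'$ is proportional to a stabilizer.

An operator $X_\omega Z_\delta\ne I$ is proportional to a stabilizer if and only if $\omega\ne\emptyset$ and $\Gamma\omega=\delta$. Here $\Gamma$ is the adjacency matrix, and sets are read as binary vectors. For $\omega\ne\emptyset$ the vector $\Gamma\omega$ is uniform on the hyperplane orthogonal to $\omega$, so this event has probability at most $2^{1-n}$. The mean of $2^n\tr\rho^2$ is thus at most $2^n/L_t+2$. By Markov's inequality the upper bound fails with probability at most $1/n$.

Finally, $\tilde\BB_t(G)\ne\BB_t(G)$ requires some element of $\mathbb P_{2t}$ other than $I$ to be proportional to a stabilizer. This has probability at most $2^{1-n}L_{2t}$. \qed

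Let $t=\lfloor pn\rfloor$ with $0<p\le3/4$. Then $\log_2L_t=nH(p)+O(\log n)$, where $H(p)=h(p)+p\log_23$ and $h$ is the binary entropy. For almost all graphs Eq.~(\ref{main}) becomes
\begin{equation}
\log_2\VV_t(G)=\frac n2\max\{1-H(p),0\}+O(\sqrt n).
\end{equation}
The violation is exponential precisely when $p$ is below the root $p^*\approx0.1893$ of $H(p)=1$. This is the hashing bound of quantum error correction \cite{bdsw}, although no decoding takes place here.

For $p<p^*/2$ the operator $\tilde\BB_t(G)$ coincides with that of Ref.~\cite{cyo} on almost all graphs, and Eq.~(\ref{lhv}) bounds $\DD_t(G)$ itself. In particular $\DD_t(G)\le2^{-n/2+O(\sqrt n)}$ for every fixed $t$. The base of the violation thus rises from $(4/3)^{1/3}\approx1.10$, obtained there for $t=1$, to $\sqrt2$. By Eq.~(\ref{pur}) no state has a larger base with Pauli settings, even in the absence of errors. These statements are asymptotic, and we have not optimized the constants.

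In summary, $2(t+1)$ qubits are necessary and sufficient for a graph state to violate a Bell inequality despite arbitrary errors on $t$ qubits, and two settings per observer achieve this. With Pauli settings, almost all graph states keep an exponential violation at every error rate below the hashing bound. Two questions remain open. The conjecture of Ref.~\cite{cyo} concerns $\BB_t(G)$ measured along the Pauli axes of the graph state. We have shown that $3(t+1)$ ceases to be the minimum when the axes may be rotated, but for fixed axes our results only place the minimum between $2(t+1)$ and $3(t+1)$. Also, Proposition 2 covers stabilizer states and their images under local unitaries, and we do not know whether some other state tolerates errors on half of its qubits.

\end{document}
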